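\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{^{\top}}

\title{Low-Rank Mask Codes and Moment Codes for Secure and Robust Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct two families of codes for Secure Distributed Matrix Multiplication (SDMM) of a $K\times M$ block matrix by an $M\times L$ block matrix, with $T$ colluding workers. Let $\rho$ be the bilinear complexity of this product. Low-Rank Mask (LRM) codes use $\rho+T(K+L)$ workers, while every linear scheme needs at least $\rho+2T$. Earlier codes use either at least $KML$ workers or $2\rho+2T-1$ workers. For $K=M=L=n$, the optimal number of workers is therefore $(1+o(1))\rho$ when $T=o(n)$, even with $o(n)$ stragglers. Without stragglers, we extend this to $T=o(n^2)$ for almost all $n$. Moment codes do not rely on fast matrix multiplication. They use at most $KML+KL+2T-1$ workers, and fewer than $KML+K+L+4T$ when $M\geq2$. For all $K,M,L\geq 2$ and $T\geq 1$ they strictly improve the recovery thresholds of the Modular Polynomial and GGASP codes of Karpuk and Tajeddine. They are exactly optimal among linear schemes when $K=1$ or $L=1$.
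\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Large matrix products are often computed on machines which the owner of the data does not trust. In \emph{Secure Distributed Matrix Multiplication} (SDMM), a user holds block matrices
\[
A=[A_{k,m}]_{0\leq k<K,\ 0\leq m<M}\quad\text{and}\quad B=[B_{m,\ell}]_{0\leq m<M,\ 0\leq \ell<L}
\]
over a finite field. Each of $N$ workers receives two encoded blocks and returns their product. The responses must determine $AB$, and any $T$ workers together must learn nothing about $A$ or $B$. The cases $M=1$ and $K=L=1$ are the \emph{outer} and \emph{inner product partitions}, and the general case is the \emph{grid partition}. When all workers respond, $N$ is called the \emph{recovery threshold}. Workers which fail to respond are called \emph{stragglers}.

Without security, the least possible $N$ for a linear scheme is the \emph{bilinear complexity} $\rho=\rho(K,M,L)$, the rank of the matrix multiplication tensor. It is at most $KML$, and by Strassen's algorithm \cite{strassen} it is much smaller when $K$, $M$, and $L$ are large. We ask how many workers beyond $\rho$ are needed for security.

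\subsection{Related Work}

For the outer product partition, the schemes of \cite{ravi,kakar} were followed by GASP codes \cite{gasp}, which are described by degree tables, and by the cyclic tables of \cite{cat}. Byrne, D'Oliveira, and Tait \cite{bdt} recently found asymptotically optimal degree tables for $K=L=T$. For the inner product partition, the codes of \cite{dft} use $M+2T$ workers.

Our starting point is the work of Karpuk and Tajeddine \cite{kt} on the grid partition, which followed \cite{rou,bgk}. Their main result \cite[Theorem III.5]{kt} computes the recovery threshold of Modular Polynomial (MP) codes, and \cite[Theorem IV.1]{kt} does so for generalized GASP (GGASP) codes. For $K,M,L\geq2$ these MP codes use at least $KML+M(K+L-2)+2T$ workers, and at least $2KML-M+2T$ once $T\geq KM$; see \eqref{xmp}. Hofmeister, Tajeddine, Wachter-Zeh, and Bitar \cite{ext} have since extended table constructions from the outer product partition to the grid partition. Codes given by tables never use fewer than $KML$ workers (Proposition \ref{floor}). Yu and Avestimehr \cite{ya} broke this barrier with secure Entangled Polynomial (EP) codes, whose recovery threshold is $2\rho+2T-1$. Our first construction removes the factor of two in front of $\rho$.

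Makkonen and Hollanti \cite{mh} formalized linear SDMM and proved lower bounds when the masks form MDS codes. D'Oliveira et al.\ \cite{ft} proved $N\geq KL+K+L$ for $M=1$ with no such hypothesis. This is tight for $T=1$ over non-binary fields, and for $T=2$ they determine the optimum to within two workers. Our lower bounds close that gap.

We use several existing ideas. Multiplying masked inputs and then subtracting the cross terms goes back to Beaver \cite{beaver}, and low-rank masks are studied for a single server in \cite{lowrank}. Masks which the decoder annihilates because they lie in a dual Reed-Solomon code appear for the inner product partition in \cite{dft,flexible}. Our lower bounds use the substitution method \cite{bcs}, and our protection against stragglers uses the checksums of Wang and Duursma \cite{wd}.

\subsection{Outline and Summary of Main Contributions}

Write $N^*$ for the least number of workers in a $T$-secure linear scheme. As in \cite{kt}, a scheme may use a finite extension of the base field.
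\begin{enumerate}
\item Section \ref{linear} fixes the model and shows that each unit of $T$ costs at least two workers.
\item Section \ref{lrm} defines LRM codes and proves our main result, Theorem \ref{main}:
\[
\rho+2T\ \leq\ N^*\ \leq\ \rho+T(K+L).
\]
For $K=M=L=n$ this gives $N^*=(1+o(1))\rho$ when $T=o(n)$. Corollary \ref{density} reaches $T=o(n^2)$ for almost all $n$.
\item Section \ref{moment} defines moment codes, whose recovery threshold is given in Theorem \ref{moment_rate}. Its excess over $KML$ is bounded independently of $M$.
\item Section \ref{comparison} compares both families with earlier codes. Theorem \ref{dominate} shows that moment codes strictly improve on MP and GGASP codes whenever $K,M,L\geq2$.
\item Section \ref{robust} shows that LRM codes tolerate $\sigma$ stragglers with $\sigma(M+2T)$ further workers.
\item Section \ref{conclusion} lists what remains open.
\end{enumerate}

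\subsection{Notation}

The matrices $A$ and $B$ are defined over a finite field $\F$ with algebraic closure $\Fb$, and $\K$ denotes a finite extension of $\F$. We write $[x:y]$ for the set of integers from $x$ to $y$. Vectors are columns. Scalar vectors and matrices act on block matrices blockwise. For example, $Aw$ has blocks $\sum_m w_mA_{k,m}$, and for a single block $R$ the matrix $Rxy\tr$ has blocks $x_ky_mR$. We identify a scalar matrix $U$ with the linear form $\langle U,A\rangle=\sum_{k,m}U_{k,m}A_{k,m}$.

\section{Linear Schemes and Lower Bounds}\label{linear}

\subsection{Linear Schemes}

\begin{definition}\label{scheme}
A \emph{linear scheme} with $N$ workers consists of pairs $(f_n,g_n)$, $1\leq n\leq N$, of linear forms over some $\K$. Each $f_n$ is a form in the symbols $A_{k,m}$ and finitely many \emph{masks} $R_t$. Each $g_n$ is a form in the symbols $B_{m,\ell}$ and finitely many masks $S_t$.
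\begin{enumerate}
\item The scheme is \emph{decodable} if every bilinear form $\sum_mA_{k,m}B_{m,\ell}$ is a linear combination of the products $f_ng_n$.
\item The scheme is \emph{$T$-secure} if every linear combination of at most $T$ of the $f_n$ which involves no mask is zero, and the same holds for the $g_n$.
\end{enumerate}
We let $N^*=N^*(K,M,L,T)$ be the least $N$ for which a decodable and $T$-secure scheme exists.
\end{definition}

To run a scheme, the user draws the masks independently and uniformly from the blocks over $\K$ of the right size, and worker $n$ multiplies $f_n$ by $g_n$. Condition 2) is the usual criterion for perfect secrecy; see also \cite{ft}. Indeed, the forms $f_n$ of a coalition can be written as $\Phi(A)+\Psi(R)$, and the condition says that the image of $\Phi$ lies in that of $\Psi$. Their values are then uniform on the image of $\Psi$, whatever $A$ is. The same holds for the $g_n$, whose masks are independent of the $R_t$. Conversely, a non-zero combination without masks reveals a non-constant function of the input. Both conditions are rank conditions, so they are unaffected by enlarging $\K$.

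We have $N^*(K,M,L,0)=\rho(K,M,L)$, where the bilinear complexity is taken over $\Fb$. We use the standard facts that $\rho$ is non-decreasing in each argument, that $\rho\geq\max(KM,ML,KL)$, and that $\rho(2K,2M,2L)\leq7\rho(K,M,L)$ \cite{strassen,bcs}. The next two lemmas will let us choose the parameters of our codes.

\begin{lem}\label{generic}
Given finitely many non-zero polynomials over $\Fb$, there is a point with coordinates in some $\K$ at which none of them vanishes.
\end{lem}
\begin{proof}
Their product is non-zero and $\Fb$ is infinite, so such a point exists over $\Fb$. Its coordinates generate a finite extension of $\F$.
\end{proof}

\begin{lem}\label{rankone}
If $\mathcal U$ is a $d$-dimensional space of scalar matrices, then there are vectors $x_1,y_1,\ldots,x_d,y_d$ such that $U\mapsto(x_i\tr Uy_i)_{1\leq i\leq d}$ is injective on $\mathcal U$.
\end{lem}
\begin{proof}
The entries of $U$ span the dual of $\mathcal U$, so some $d$ of them form a basis. Each entry has the form $x\tr Uy$.
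\end{proof}

\subsection{Lower Bounds}

\begin{lem}\label{two}
For $T\geq1$ we have $N^*(K,M,L,T)\geq N^*(K,M,L,T-1)+2$.
\end{lem}
\begin{proof}
Take a decodable and $T$-secure scheme. Some $f_n$ is non-zero, say $f_1$, and by security it involves a mask, say $R_0$. Solve $f_1=0$ for $R_0$ and substitute the result into every $f_n$. This replaces $f_n$ by $f_n-\lambda_nf_1$ for some scalar $\lambda_n$. The decoding identities remain valid because $AB$ does not involve $R_0$. Worker $1$ now returns zero and can be removed. A combination of $T-1$ of the new forms is a combination of $T$ of the old ones, so it is zero if it involves no mask. The remaining $g_n$ are unchanged, and the same step applied to them removes a second worker.
\end{proof}

\begin{thm}\label{lower}
Let $T\geq1$. Then:
\begin{enumerate}
\item $N^*\geq\rho+2T$.
\item $N^*\geq KL+M\max(K,L)+2T-1$.
\item If $M=1$, then $N^*\geq KL+K+L+2T-2$.
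\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{two} gives part 1), and reduces parts 2) and 3) to the case $T=1$. Part 3) for $T=1$ is due to \cite{ft}, and we include a proof for completeness.

Discard all workers with $f_n=0$ or $g_n=0$. Every remaining form involves a mask. By Lemma \ref{generic} we can substitute $R_t=\lambda_tR$ and $S_t=\lambda'_tS$ so that this stays true. After rescaling, $f_n=u_n(A)+R$ and $g_n=v_n(B)+S$.

Now give the symbols scalar values, and let $\mathcal F,\mathcal G\subseteq\Fb^N$ be the spaces of all vectors $(f_n)_n$ and $(g_n)_n$. Decodability gives a surjective linear map $\Lambda:\Fb^N\to\Fb^{K\times L}$ which sends $(f_ng_n)_n$ to $AB$. Taking $B=0$ and $S=1$ shows that $\mathcal F\subseteq\ker\Lambda$, and likewise $\mathcal G\subseteq\ker\Lambda$. Hence
\[
N\geq KL+\dim(\mathcal F+\mathcal G).
\]
If all $f_n$ vanish at $(A,R)$, then $AB=0$ for every $B$, so $A=0$ and then $R=0$. Thus $\dim\mathcal F=KM+1$, and similarly $\dim\mathcal G=ML+1$. This proves part 2).

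Let $M=1$, and suppose that $\mathcal F\cap\mathcal G$ contains two vectors which are independent modulo the all-ones vector. As elements of $\mathcal F$ they come from independent columns $A,A'$, and as elements of $\mathcal G$ they come from independent rows $B,B'$. Applying $\Lambda$ to their coordinatewise product gives $AB'=A'B$, which is impossible. So $\dim(\mathcal F\cap\mathcal G)\leq2$ and $\dim(\mathcal F+\mathcal G)\geq K+L$.
\end{proof}

For $M=1$ and $T=2$, a scheme with $KL+K+L+2$ workers is constructed in \cite{ft} over every $\F_q$ such that $KL+K+L$ divides $q-1$. Part 3) shows that this scheme is optimal.

\section{Low-Rank Mask Codes}\label{lrm}

\subsection{Definition of Low-Rank Mask Codes}

The user adds $T$ rank-one masks to each of $A$ and $B$, and has the results multiplied by an arbitrary algorithm. The error caused by one mask is the product of a single block with a block row or column, so $L$ or $K$ further workers can compute it. The products of two masks are split between these two kinds of workers. The splitting removes those products at no further cost, and it also hides the data which the further workers receive.

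\begin{definition}\label{lrm_defn}
A \emph{Low-Rank Mask (LRM) code} is specified by the following data over $\K$, where $s$ and $t$ range over $[0:T-1]$:
\begin{itemize}
\item a decodable scheme $(u_n,v_n)_{1\leq n\leq N_0}$ without masks, called the \emph{base scheme}
\item finite spanning sets $\mathcal E\subseteq\K^K$ and $\mathcal E'\subseteq\K^L$
\item vectors $x_t\in\K^K$, $y_t\in\K^M$, $w_s\in\K^M$, $z_s\in\K^L$, and scalars $\theta_{t,s}\in\K$.
\end{itemize}
\end{definition}

Put $\eta_{t,s}:=y_t\tr w_s-\theta_{t,s}$, and define
\begin{align*}
\widetilde A&:=A+\sum_tR_t\,x_ty_t\tr, & P_s&:=Aw_s+\sum_t\theta_{t,s}R_t\,x_t,\\
\widetilde B&:=B+\sum_sS_s\,w_sz_s\tr, & Q_t&:=y_t\tr B+\sum_s\eta_{t,s}S_s\,z_s\tr.
\end{align*}
Thus $P_s$ is a column of $K$ blocks and $Q_t$ is a row of $L$ blocks. There are three kinds of workers:
\begin{enumerate}
\item For each $n$, a \emph{base worker} receives $u_n(\widetilde A)$ and $v_n(\widetilde B)$.
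\item For each $s$ and each $e\in\mathcal E$, a \emph{column worker} receives $e\tr P_s$ and $S_s$.
\item For each $t$ and each $e'\in\mathcal E'$, a \emph{row worker} receives $R_t$ and $Q_te'$.
\end{enumerate}
The total number of workers is
\begin{equation}\label{lrm_count}
N=N_0+T(|\mathcal E|+|\mathcal E'|).
\end{equation}

\subsection{Decodability and $T$-Security of Low-Rank Mask Codes}

\begin{thm}\label{lrm_dec}
Every LRM code is decodable.
\end{thm}
\begin{proof}
We have
\[
\widetilde A\widetilde B=AB+\sum_s(Aw_s)S_s\,z_s\tr+\sum_tx_t\,R_t(y_t\tr B)+\sum_{t,s}(y_t\tr w_s)R_tS_s\,x_tz_s\tr.
\]
Since $y_t\tr w_s=\theta_{t,s}+\eta_{t,s}$, this can be rearranged as
\begin{equation}\label{identity}
AB=\widetilde A\widetilde B-\sum_s(P_sS_s)z_s\tr-\sum_tx_t(R_tQ_t).
\end{equation}
The base workers supply $\widetilde A\widetilde B$. As $\mathcal E$ and $\mathcal E'$ are spanning sets, the column workers supply every $P_sS_s$ and the row workers supply every $R_tQ_t$.
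\end{proof}

\begin{thm}\label{lrm_sec}
For any base scheme and any $\mathcal E,\mathcal E'$, the parameters $x_t,y_t,w_s,z_s,\theta_{t,s}$ can be chosen in a finite extension so that the LRM code is $T$-secure.
\end{thm}
\begin{proof}
Fix a coalition of $T$ workers. Let $\mathcal U$ be the span of the forms $u_n$ of its base workers, viewed as $K\times M$ matrices. Let $\mathcal V_s$ be the span of the vectors $e$ of its column workers with index $s$. Let $\mathcal J$ be the set of indices $t$ of its row workers. None of these depends on the parameters to be chosen, and
\begin{equation}\label{budget}
\dim\mathcal U+\sum_s\dim\mathcal V_s+|\mathcal J|\leq T.
\end{equation}
Every linear combination of the coalition's forms $f_n$ can be written as
\[
\langle U,\widetilde A\rangle+\sum_se_s\tr P_s+\sum_{t}\gamma_tR_t,
\]
where $U\in\mathcal U$, $e_s\in\mathcal V_s$, and $\gamma_t=0$ for $t\notin\mathcal J$. Its coefficient of $R_t$ is
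\begin{equation}\label{coefficient}
x_t\tr Uy_t+\sum_s\theta_{t,s}\,e_s\tr x_t+\gamma_t.
\end{equation}
Let $\Gamma$ be the linear map sending $(U,(e_s)_s,(\gamma_t)_{t\in\mathcal J})$ to the $T$ scalars \eqref{coefficient}. If $\Gamma$ is injective, then any combination without masks is zero, as required.

We first find one choice of parameters which makes $\Gamma$ injective. By \eqref{budget}, the complement of $\mathcal J$ in $[0:T-1]$ contains pairwise disjoint sets $\mathcal J_*,\mathcal J_0,\ldots,\mathcal J_{T-1}$ with $|\mathcal J_*|=\dim\mathcal U$ and $|\mathcal J_s|=\dim\mathcal V_s$. For $t\in\mathcal J_*$, take the pairs $x_t,y_t$ given by Lemma \ref{rankone}. For $t\in\mathcal J_s$, set $\theta_{t,s}=1$ and choose the $x_t$ so that $e\mapsto(e\tr x_t)_{t\in\mathcal J_s}$ is injective on $\mathcal V_s$. Set all other parameters to zero. Then \eqref{coefficient} equals $x_t\tr Uy_t$ for $t\in\mathcal J_*$, equals $e_s\tr x_t$ for $t\in\mathcal J_s$, and equals $\gamma_t$ for $t\in\mathcal J$. So $\Gamma$ is injective.

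It follows that some maximal minor of $\Gamma$ is a non-zero polynomial in the variables $(x,y,\theta)$, and that the condition on the coalition's $f_n$ holds wherever it does not vanish. By symmetry, the condition on its $g_n$ holds wherever a certain non-zero polynomial in $(z,w,\eta)$ does not vanish. The change of variables $(x,y,w,z,\theta)\mapsto(x,y,w,z,\eta)$ is its own inverse, so the second polynomial is also non-zero in the original variables. There are finitely many coalitions, and Lemma \ref{generic} gives one choice of parameters which works for all of them.
\end{proof}

\begin{remark}
The two polynomials attached to a coalition have degrees at most $2T$ and $3T$. Hence any field with more than $5T\binom NT$ elements suffices, provided that the base scheme, $\mathcal E$, and $\mathcal E'$ are defined over it. This is an extension of degree $O(T\log N)$ of their field of definition.
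\end{remark}

\subsection{An Example: $K=M=L=2$ and $T=1$}

We work over $\F_5$ with Strassen's algorithm as the base scheme. Take $x=w=(1,2)\tr$, $y=z=(1,1)\tr$, and $\theta=1$, so that $\eta=2$. Then $\widetilde A_{k,m}=A_{k,m}+(k+1)R$ and $\widetilde B_{m,\ell}=B_{m,\ell}+(m+1)S$. Up to sign and order, Strassen's algorithm applies the same seven forms
\[
X_{0,0}+X_{1,1},\ \ X_{1,0}+X_{1,1},\ \ X_{0,0},\ \ X_{1,1},\ \ X_{0,0}+X_{0,1},\ \ X_{1,0}-X_{0,0},\ \ X_{0,1}-X_{1,1}
\]
to $X=\widetilde A$ and to $X=\widetilde B$. Their mask coefficients are $3,4,1,2,2,1,4$. Four more workers compute
\[
p_k=(A_{k,0}+2A_{k,1}+(k+1)R)\,S\quad\text{and}\quad q_\ell=R\,(B_{0,\ell}+B_{1,\ell}+2S)
\]
for $k,\ell\in\{0,1\}$. Every form has a non-zero mask coefficient, so the code is $1$-secure. The user recovers $(AB)_{k,\ell}=(\widetilde A\widetilde B)_{k,\ell}-p_k-(k+1)q_\ell$. This takes $11$ workers, against $14$ for the MP code and $15$ for the GGASP and secure EP codes.

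\subsection{Recovery Threshold and Asymptotic Optimality}

\begin{thm}\label{main}
For all positive integers $K$, $M$, $L$, and $T$,
\[
\rho(K,M,L)+2T\ \leq\ N^*(K,M,L,T)\ \leq\ \rho(K,M,L)+T(K+L).
\]
In particular,
\[
1\leq\frac{N^*}{\rho}\leq1+\frac{2T}{\max(M,\min(K,L))}.
\]
\end{thm}
\begin{proof}
The lower bound is in Theorem \ref{lower}. For the upper bound, take a base scheme with $N_0=\rho$, let $\mathcal E$ and $\mathcal E'$ be the standard bases, and apply Theorems \ref{lrm_dec} and \ref{lrm_sec}. The last inequality holds because $\rho\geq\max(K,L)\cdot\max(M,\min(K,L))$.
\end{proof}

One need not know $\rho$ to use the construction: any bilinear algorithm with $N_0$ multiplications gives a code with $N_0+T(K+L)$ workers. For larger $T$ it can be better to let a fast algorithm absorb the masks as well.

\begin{thm}\label{padded}
If $s,t\geq0$ are integers with $(s+1)(t+1)>T$, then
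\[
N^*(K,M,L,T)\leq\rho(K+s,M+2t,L+s).
\]
\end{thm}
\begin{proof}
We border $A$ and $B$ with masks and make a generic change of bases. The details are in Appendix \ref{padded_proof}.
\end{proof}

\begin{corollary}\label{density}
Let $T(n)=o(n^2)$ and $\varepsilon>0$. Then $N^*(n,n,n,T(n))\leq(1+\varepsilon)\rho(n,n,n)$ for all $n$ outside a set of natural density zero.
\end{corollary}
\begin{proof}
Write $\rho(n)=\rho(n,n,n)$. For a large integer $X$, let $d$ be the maximum of $2\lfloor\sqrt{T(n)}\rfloor$ over $n\in[X:2X-1]$, so that $d=o(X)$. Theorem \ref{padded} with $s=t=\lfloor\sqrt{T(n)}\rfloor$ gives $N^*\leq\rho(n+d)$ for these $n$. By telescoping,
\[
\sum_{n=X}^{2X-1}\log\frac{\rho(n+d)}{\rho(n)}=\sum_{i=0}^{d-1}\log\frac{\rho(2X+i)}{\rho(X+i)}\leq d\log7.
\]
The terms on the left are non-negative, so only $o(X)$ of them exceed $\log(1+\varepsilon)$. Summing over dyadic intervals finishes the proof.
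\end{proof}

\section{Moment Codes}\label{moment}

When $\rho$ is close to $KML$ and $T$ is large, the term $T(K+L)$ outweighs the savings of a fast algorithm. This section gives codes based on Reed-Solomon codes, in which $T$ is multiplied only by a small constant. We assume $T\geq1$ throughout.

\subsection{Definition of Moment Codes}

The matrix $B$ is encoded by evaluating a polynomial. The matrix $A$ is encoded in the dual way, as random weights on the evaluation points with prescribed moments.

\begin{lem}\label{weights}
Let $\mathcal I$ be a finite interval of integers, and let $\mu_i$, $i\in\mathcal I$, be linear forms in the blocks of $A$. Let $N=|\mathcal I|+T$, and let $a_1,\ldots,a_N\in\K$ be distinct and non-zero. Then there are forms $f_1,\ldots,f_N$ in the blocks of $A$ and $T$ masks such that:
\begin{enumerate}
\item The mask parts of any $T$ of the $f_n$ are linearly independent.
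\item If $g=\sum_jG_jx^j$ has block coefficients and $c$ is an integer with $\supp(g)-c\subseteq\mathcal I$, then
\[
\sum_{n=1}^Na_n^{-c}f_n\,g(a_n)=\sum_j\mu_{j-c}G_j.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Require $\sum_na_n^if_n$ to equal $\mu_i$ for $i\in\mathcal I$, and to equal $R_0,\ldots,R_{T-1}$ for the $T$ integers $i$ following $\mathcal I$. This Vandermonde system has a unique solution, and part 2) follows by expanding $g(a_n)$.

For part 1), set $A=0$ and give the masks scalar values at which $T$ chosen $f_n$ vanish. The other $|\mathcal I|$ of the $f_n$ then solve the invertible homogeneous system indexed by $\mathcal I$, so they vanish too. Hence all masks are zero, and the $T\times T$ matrix of mask coefficients of the chosen $f_n$ is invertible.
\end{proof}

Put
\[
D:=K(M-1)+1\quad\text{and}\quad b:=\lceil T/D\rceil.
\]
Given an integer $W\geq L$ and distinct non-negative integers $\beta_0,\ldots,\beta_{T-1}$, define
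\[
\mu_{W(Km-k)}:=A_{k,m}\quad\text{and}\quad g:=\sum_{m,\ell}B_{m,\ell}\,x^{WKm+\ell}+\sum_tS_tx^{\beta_t},
\]
and let all other $\mu_i$ be zero. The integers $Km-k$ are distinct, so this is well-defined. Note that $\mu_i=0$ unless $W$ divides $i$ and $i\leq W(D-1)$.

For an integer $\Delta\geq\deg g$, we apply Lemma \ref{weights} with $\mathcal I=[-W(K-1)-L+1:\Delta]$ and send $f_n$ and $g(a_n)$ to worker $n$. This uses
\begin{equation}\label{moment_count}
\Delta+W(K-1)+L+T
\end{equation}
workers.

\begin{definition}\label{moment_defn}
A \emph{moment code} is the above scheme with one of the following choices.
\begin{itemize}
\item \emph{Type I.} $W=L$, $\beta_t=KML+t$, and $\Delta=KML+T-1$.
\item \emph{Type II.} $W=L+b$ and $\Delta=WD-1$. The $\beta_t$ are any $T$ of the $bD$ integers $Wi+j$ with $0\leq i<D$ and $L\leq j<W$.
\item \emph{Type III}, for $T\leq D$. $W=L$, $\beta_t=Lt$, and $\Delta=LD-1$. There is also a second group of $K+2T-1$ workers. It is obtained from Lemma \ref{weights} with the interval $[1-K:T-1]$, the moments $\mu'_i=\mu_{Li}$, new points $a'_n$, and $T$ new masks for $A$. Its polynomial is $g'=\sum_tS_tx^t$, with the same $S_t$ as in $g$.
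\end{itemize}
\end{definition}

\subsection{Recovery Threshold of Moment Codes}

\begin{thm}\label{moment_rate}
For suitable evaluation points, the moment codes are decodable and $T$-secure, with
\[
N_{\mathrm I}=KML+KL+2T-1,\quad N_{\mathrm{II}}=KM(L+b)+L+T-1,\quad N_{\mathrm{III}}=KML+K+L+3T-2
\]
workers. The best available type has recovery threshold
\begin{equation}\label{best}
N=KML+2T-1+\min\bigl(KL,\ L+(K-1)b+\min(T,bD-T)\bigr).
\end{equation}
In particular, if $M\geq2$ then $N\leq KML+K+L+3T-2+\frac{T-1}{M-1}$.
\end{thm}
\begin{proof}
We begin with decodability. Apply part 2) of Lemma \ref{weights} with $c=Wk+\ell$. The block $B_{m,\ell'}$ is multiplied by $\mu_{W(Km-k)+\ell'-\ell}$. As $|\ell'-\ell|<W$, this moment is $A_{k,m}$ if $\ell'=\ell$, and is zero otherwise. The user therefore obtains
\begin{equation}\label{error}
(AB)_{k,\ell}+\sum_t\mu_{\beta_t-Wk-\ell}\,S_t.
\end{equation}
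In Type I we have $\beta_t-Wk-\ell>KML-KL=W(D-1)$, so the sum vanishes. In Type II the index is congruent modulo $W$ to some $j-\ell$ with $0<j-\ell<W$, so the sum vanishes again. In Type III the sum vanishes for $\ell\neq0$, and for $\ell=0$ it is $\sum_t\mu'_{t-k}S_t$. The second group supplies exactly this quantity, by Lemma \ref{weights} with $c=k$.

We turn to security. The condition on the $f_n$ follows from part 1) of Lemma \ref{weights}; in Type III the two groups use disjoint sets of masks for $A$. For the $g_n$ it suffices that any $T$ of their mask parts be independent. In Types I and II these form a matrix $[a_n^{\beta_t}]$. Its determinant is a non-zero polynomial in the $a_n$, because the terms of its expansion are distinct monomials. So Lemma \ref{generic} provides suitable distinct non-zero points. In Type III the mask parts are $g'(a_n^L)$ and $g'(a'_n)$. We choose the points so that all $a_n^L$ and $a'_n$ are distinct and non-zero, and then any $T$ mask parts form an invertible Vandermonde matrix.

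The three counts follow from \eqref{moment_count} and $D+K-1=KM$. After subtracting $KML+2T-1$, they become $KL$, $L+(K-1)b+(bD-T)$, and $L+(K-1)+T$. Type III is available exactly when $b=1$, and for $b\geq2$ we have $bD-T<D<T$. This proves \eqref{best}. Finally, if $M\geq2$ then $(K-1)(b-1)\leq(K-1)(T-1)/D\leq(T-1)/(M-1)$.
\end{proof}

In Type I the $\beta_t$ are consecutive, so any distinct non-zero points work and $|\K|>N$ suffices. On the boundary of the parameter range we recover known thresholds. Type I gives the value $M+2T$ of \cite{dft} when $K=L=1$, and the value $2KL+2T-1$ of \cite{gasp} when $M=1$. Type II gives the value $(K+1)(L+T)-1$ of \cite{kakar} when $M=1$.

\begin{corollary}\label{exact}
If $K=1$ or $L=1$, then $N^*=KML+KL+2T-1$ for all $M\geq1$ and $T\geq1$.
\end{corollary}
\begin{proof}
Here $M\max(K,L)=KML$, so $N_{\mathrm I}$ meets part 2) of Theorem \ref{lower}.
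\end{proof}

\subsection{An Example: $K=L=2$, $M=3$, and $T=3$}

These are the parameters of the MP code with $24$ workers in \cite[Section III-C]{kt}. The Type I code has $21$ workers and can be defined over $\F_{23}$. Here $\mathcal I=[-3:14]$, the non-zero moments are
\[
(\mu_{-2},\mu_0,\mu_2,\mu_4,\mu_6,\mu_8)=(A_{1,0},A_{0,0},A_{1,1},A_{0,1},A_{1,2},A_{0,2}),
\]
and
\[
g=B_{0,0}+B_{0,1}x+B_{1,0}x^4+B_{1,1}x^5+B_{2,0}x^8+B_{2,1}x^9+S_0x^{12}+S_1x^{13}+S_2x^{14}.
\]
To decode $(AB)_{1,1}$, the user weights response $n$ by $a_n^{-3}$ and sums. The exponents of $g$ are shifted to $-3,-2,1,2,5,6,9,10,11$. Only $-2$, $2$, and $6$ carry non-zero moments, so the sum is $A_{1,0}B_{0,1}+A_{1,1}B_{1,1}+A_{1,2}B_{2,1}$.

\section{Comparison with Polynomial Codes}\label{comparison}

\subsection{MP and GGASP Codes}

\begin{thm}\label{dominate}
Let $K,M,L\geq2$ and $T\geq1$. Then \eqref{best} is strictly smaller than the recovery threshold of every MP code covered by \cite[Theorem III.5]{kt}, and of every GGASP code.
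\end{thm}
\begin{proof}
The proof is a count of exponents, and is given in Appendix \ref{dominate_proof}.
\end{proof}

Table \ref{numbers} gives some values. Its second and third rows have the parameters of the worked examples in \cite[Sections III and IV]{kt}. The MP codes have consecutive mask exponents, and the GGASP codes use the best value of their parameter $r$. The secure EP and LRM codes use the same algorithm, with $N_0$ multiplications. It comes from \cite{hk} in the third row and from \cite{strassen} in the others.

\begin{table}[h]
\centering
\caption{Number of workers, without stragglers.}\label{numbers}
\begin{tabular}{ccccccc}
\toprule
$(K,M,L,T)$ & $N_0$ & MP \cite{kt} & GGASP \cite{kt} & Secure EP \cite{ya} & Moment & LRM\\
\midrule
$(2,2,2,1)$ & 7 & 14 & 15 & 15 & 13 & \textbf{11}\\
$(2,3,2,3)$ & 11 & 24 & 28 & 27 & \textbf{21} & 23\\
$(5,2,5,4)$ & 40 & 82 & 82 & 87 & \textbf{68} & 80\\
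$(8,8,8,5)$ & 343 & 640 & 661 & 695 & 541 & \textbf{423}\\
$(8,8,8,50)$ & 343 & 1064 & 955 & 785 & \textbf{633} & 1143\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Arbitrary Tables and Secure EP Codes}

A degree table or cyclic table assigns exponents $\phi_{k,m}$ and $\psi_{m,\ell}$ in $\mathbb Z$ or $\mathbb Z/q\mathbb Z$ to the blocks of $A$ and $B$, and further exponents to the masks. For each $(k,\ell)$, the sum $\phi_{k,m}+\psi_{m,\ell}$ must be independent of $m$ and must arise from no other pair of blocks or masks. The code uses at least one worker for each distinct sum. The following is the familiar obstruction to fast matrix multiplication in abelian groups \cite{cu}.

\begin{prop}\label{floor}
Every such table contains at least $KML$ distinct sums.
\end{prop}
\begin{proof}
Suppose that $\phi_{k,0}+\psi_{m,\ell}=\phi_{k',0}+\psi_{m',\ell'}$. The difference $\phi_{k,m}-\phi_{k,0}=\psi_{0,0}-\psi_{m,0}$ is independent of $k$. Adding it to both sides gives $\phi_{k,m}+\psi_{m,\ell}=\phi_{k',m}+\psi_{m',\ell'}$, which forces $(k',m',\ell')=(k,m,\ell)$.
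\end{proof}

So LRM codes use fewer workers than every possible table whenever $T(K+L)<KML-\rho$. They use fewer workers than secure EP codes whenever $T(K+L)\leq\rho$. For example, both conditions hold if $K=M=L=n\geq10$ is even and $1\leq T\leq n/2$, since then $n^2\leq\rho\leq7n^3/8$. For $T=o(n)$ the saving over secure EP codes tends to a factor of two, and by Theorem \ref{main} no linear scheme saves a larger factor. We have not compared moment codes with the individual tables of \cite{ext}, and we make no claim that they improve on every table.

\section{Robustness of LRM Codes Against Stragglers}\label{robust}

\begin{definition}
A linear scheme is \emph{robust against $\sigma$ stragglers} if it remains decodable after any $\sigma$ workers are removed. We let $N^*_\sigma$ be the least number of workers in such a scheme which is also $T$-secure.
\end{definition}

We first protect the base scheme, using checksums $p\tr(AB)q=(p\tr A)(Bq)$ as in \cite{wd}.

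\begin{lem}\label{checks}
There is a scheme without masks which has $\rho+\sigma M$ workers and is robust against $\sigma$ stragglers.
\end{lem}
\begin{proof}
Write $AB=\sum_{n=1}^\rho C_n\,u_n(A)v_n(B)$ with scalar $K\times L$ matrices $C_n$. For $1\leq j\leq\sigma$, add a group of $M$ workers computing the products $(p_j\tr A)_m(Bq_j)_m$, whose sum is $p_j\tr(AB)q_j$. Consider any $\mathcal S\subseteq[1:\rho]$ and $\mathcal J\subseteq[1:\sigma]$ of equal size. By Lemma \ref{rankone}, the map $C\mapsto(p_j\tr Cq_j)_{j\in\mathcal J}$ is injective on the span of $\{C_n:n\in\mathcal S\}$ for some choice of the vectors $p_j,q_j$. Applying Lemma \ref{generic} to the corresponding minors, we make one choice which works for all $\mathcal S$ and $\mathcal J$.

Now let $\mathcal S$ be the set of stragglers among the first $\rho$ workers. At most $\sigma-|\mathcal S|$ groups contain a straggler, so some set $\mathcal J$ of $|\mathcal S|$ groups is intact. Put $Y=\sum_{n\in\mathcal S}C_nu_n(A)v_n(B)$. The user knows $AB-Y$, and hence knows $p_j\tr Yq_j$ for $j\in\mathcal J$. A left inverse of the above map recovers $Y$.
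\end{proof}

\begin{thm}\label{robust_thm}
For all $T\geq1$ and $\sigma\geq0$,
\[
\rho+2T+\sigma\ \leq\ N^*_\sigma\ \leq\ \rho+T(K+L)+\sigma(M+2T).
\]
\end{thm}
\begin{proof}
For the lower bound, remove $\sigma$ workers and apply Theorem \ref{lower}. For the upper bound, use the base scheme of Lemma \ref{checks}. Let $\mathcal E$ consist of $K+\sigma$ vectors any $K$ of which are a basis, and let $\mathcal E'$ consist of $L+\sigma$ vectors any $L$ of which are a basis. Each term on the right of \eqref{identity} can then be recovered after any $\sigma$ workers are removed. Theorem \ref{lrm_sec} gives security, and \eqref{lrm_count} gives the count.
\end{proof}

For $K=M=L=n$ and $T,\sigma=o(n)$ we conclude that $N^*_\sigma=(1+o(1))\rho$. Secure EP codes need $2\rho+2T-1+\sigma$ workers for the same task.

\section{Conclusion and Future Work}\label{conclusion}

Security against $T$ workers costs between $2T$ and $T(K+L)$ workers beyond the bilinear complexity. This determines $N^*$ to first order in terms of $\rho$ whenever $T$ is small compared with $M$ or with $\min(K,L)$. Without fast matrix multiplication, fewer than $K+L+4T$ workers beyond $KML$ suffice for every $M\geq2$.

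Several questions remain. The bounds of Theorem \ref{main} differ by $T(K+L-2)$, and we do not know $N^*$ exactly in general. When $T$ is comparable to $\rho$ and $\rho$ is much smaller than $KML$, we have not shown any improvement on secure EP codes. Our lower bounds apply only to linear schemes. Finally, the parameters of LRM codes are chosen generically, and explicit choices over small fields would be useful in practice.

\appendices

\section{Proof of Theorem \ref{padded}}\label{padded_proof}

We degenerate to a Borel-fixed subspace, as in the theory of generic initial ideals. The Borel fixed point theorem \cite[Theorem 10.4]{borel} states that a connected solvable linear algebraic group acting on a non-empty complete variety over an algebraically closed field has a fixed point.

\begin{lem}\label{borel_lemma}
Let $\mathcal Z\subseteq\Fb^{p\times q}$ be the space of matrices which vanish on $s$ given rows and $t$ given columns. Let $\mathcal U\subseteq\Fb^{p\times q}$ be a subspace of dimension less than $(s+1)(t+1)$. Then the pairs $(G,H)\in GL_p\times GL_q$ with $G\,\mathcal UH\tr\cap\mathcal Z=0$ form a non-empty Zariski open set.
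\end{lem}
\begin{proof}
We may assume that the given rows and columns come first. The subspaces of dimension $\dim\mathcal U$ which meet $\mathcal Z$ trivially form an open subset $\Omega$ of the Grassmannian. It suffices to show that the orbit of $\mathcal U$ meets $\Omega$, and for this it suffices that its closure does.

The closure is a projective variety on which the pairs of invertible upper triangular matrices act. It therefore contains a subspace $\mathcal U_0$ fixed by all such pairs. The diagonal pairs act on the matrix units $E_{i,j}$, $i,j\geq1$, by distinct characters, so $\mathcal U_0$ is spanned by matrix units. Invariance under the triangular pairs shows that if $E_{i,j}\in\mathcal U_0$, then $E_{i',j'}\in\mathcal U_0$ for all $i'\leq i$ and $j'\leq j$. In that case $ij\leq\dim\mathcal U<(s+1)(t+1)$, so $i\leq s$ or $j\leq t$. As $\mathcal Z$ is spanned by the units with $i>s$ and $j>t$, we get $\mathcal U_0\in\Omega$.
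\end{proof}

To prove the theorem, form the block matrices
\[
\widehat A=\begin{bmatrix}\ast&\ast&\ast\\ \ast&0&A\end{bmatrix}\quad\text{and}\quad\widehat B=\begin{bmatrix}\ast&0\\ \ast&\ast\\ \ast&B\end{bmatrix}.
\]
The rows of $\widehat A$ come in groups of sizes $s,K$. Its columns and the rows of $\widehat B$ come in groups of sizes $t,t,M$. The columns of $\widehat B$ come in groups of sizes $s,L$. Every position marked $\ast$ holds its own mask. The lower right $K\times L$ part of $\widehat A\widehat B$ is $AB$.

Let $(u_n,v_n)$ be a decodable scheme for this larger product with $\rho(K+s,M+2t,L+s)$ workers and no masks. For invertible scalar matrices $G,H,J$, send $u_n(G\widehat AH)$ and $v_n(H^{-1}\widehat BJ)$ to worker $n$. The user recovers $G\widehat A\widehat BJ$, and hence $AB$.

Fix a coalition of $T$ workers whose forms $u_n$ span $\mathcal U$. As forms in $\widehat A$, their $f_n$ span $G\tr\mathcal UH\tr$. The masks fill $s$ rows and $t$ columns of $\widehat A$, so a form without masks lies in the corresponding space $\mathcal Z$. By Lemma \ref{borel_lemma}, the condition on the $f_n$ holds on a non-empty open set of triples $(G,H,J)$. The masks fill $t$ rows and $s$ columns of $\widehat B$, so the same is true for the $g_n$. A product of general linear groups is irreducible, so these finitely many open sets have a common point. Its entries lie in a finite extension of $\F$, and it defines a $T$-secure scheme.

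\section{Proof of Theorem \ref{dominate}}\label{dominate_proof}

For a code with $N$ workers put $X=N-KML-2T+1$. By \eqref{best}, it suffices to show that every code in question has
\begin{equation}\label{goal}
X>KL\quad\text{or}\quad X>L+(K-1)b+T.
\end{equation}
Both families in \cite{kt} use a product $h=fg$ with $\supp(h)=\supp(f)+\supp(g)$, where
\begin{align*}
\supp(f)&=[0:KM-1]\cup\{KML+\alpha_t\}_{0\leq t<T},\\
\supp(g)&=\bigcup_{\ell=0}^{L-1}[\ell KM:\ell KM+M-1]\cup\{KML+\beta_t\}_{0\leq t<T},
\end{align*}
and $\alpha_0=\beta_0=0$. In this appendix $\beta_t$ refers to their exponents. In both cases $\supp(h)$ contains $[0:KML+KM-1]$. Note also that $D>K$.

\subsection{MP Codes}

Here $\alpha_t=\beta_t=td$ with $d\leq M$ and $\gcd(d,M)=1$. The threshold $N$ is $M$ times the number of elements of $\supp(h)$ congruent to $-1$ modulo $M$.\footnote{We count directly from this definition, here and in Table \ref{numbers}. For $T=1$, the closed formula in the arXiv version of \cite[Theorem III.5]{kt} omits $K-1$ such elements of $[KML:KML+KM-1]$.} The initial interval contributes $KL+K$ such elements. For each $\ell\in[1:L-1]$, the support contains the interval of length $\min(KM,M+T-1)$ starting at $KML+\ell KM$, which contributes $\min(K,\lceil T/M\rceil)$. The integers $2KML+jd$ with $0\leq j\leq2T-2$ contribute at least $\lfloor(2T-1)/M\rfloor\geq(2T-M)/M$. These sets are disjoint, so
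\begin{equation}\label{xmp}
X\geq(K-1)M+1+(L-1)\min(KM,\max(M,T)).
\end{equation}
If $\max(M,T)\geq K$, then $X\geq2K-1+(L-1)K>KL$. Otherwise $K\geq3$ and $b=1$, and
\[
X\geq2K-1+T+2(L-2)>L+K-1+T.
\]
So \eqref{goal} holds in both cases.

\subsection{GGASP Codes}

Here $\beta_t=t$, and the $\alpha_t$ are the first $T$ elements of $\bigcup_{u\geq0}[uKM:uKM+r-1]$, where $1\leq r\leq\min(KM,T)$. They form $U=\lceil T/r\rceil$ runs, of which the last has length $r'=T-(U-1)r$. The sums $\alpha_t+\beta_s$ therefore take at least $(U-1)\min(T+r-1,KM)+T+r'-1$ values, and they give exponents of $h$ which are at least $2KML$. For each $\ell\in[1:L-1]$, the support also contains the interval of length $\min(KM,M+r-1)$ starting at $KML+\ell KM$. Hence
\[
X\geq KM+(L-1)\min(KM,M+r-1)+(U-1)\min(T-1,KM-r).
\]
If $M+r-1\geq K$, then $X\geq2K+(L-1)K>KL$. So assume that $r\leq K-M$. Then the first minimum is at least $r+1$, and $KM-r>D$.

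Suppose that $b=1$, so that $T\leq D$. Using $KM=D+K-1$, we get
\[
X-(L+K-1+T)\geq(D-T)+\bigl((L-1)(r+1)-L\bigr)+(U-1)(T-1).
\]
All three terms are non-negative. The first is positive if $T=1$, the second if $r\geq2$, and the third if $r=1$ and $T\geq2$. So \eqref{goal} holds.

Suppose that $b\geq2$. Then $T-1\geq D>K$, so $X\geq(U+1)K+(L-1)(r+1)$. If $U\geq L-1$, this exceeds $KL$. Otherwise $T\leq Ur\leq(L-1)r$, and $b\leq U$ because $r\leq D$. It follows that $X\geq(b+1)K+T+L-1>L+(K-1)b+T$, which is \eqref{goal}.

\end{document}
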